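\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Ex}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Exact Agreement Expansion up to the Top via a Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agreement test is exactly sound if local assignments that rarely fail it are, for the most part, restrictions of one global function. Kaufman and Pham recently derived exact soundness from a variance bound on the sampling of the tested face and a spectral gap for the down-up walk conditioned on each element. We give a shorter proof of their theorem. It keeps their spectral estimate and replaces the rest of the argument by computing the expectation of one square in two ways. The hypotheses are unchanged, and the soundness improves from $8/\gamma+64(1-\rho)/(\rho\gamma^2)$ to $4/\gamma+4(1-\rho)/(\rho\gamma^2)$, where $\gamma$ is the spectral gap and $\rho$ is the fraction of a top face that is tested.
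\end{abstract}

\section{Introduction}

Suppose that every set in a family carries its own labeling of its elements. Agreement expansion says that if two random overlapping labelings are usually consistent, then one labeling of the ground set explains most of them. The conclusion is \emph{exact} when most local labelings match the global one at every element.

Such statements go back to low degree tests~\cite{AS97,RS97}. Exact agreement was proved for direct products by Dinur and Steurer~\cite{DS14} and for high dimensional expanders by Dinur and Kaufman~\cite{DK17}, with extensions in~\cite{DD19,KM20}. Kaufman and Pham~\cite{KP26} then found a general theorem that applies to the top faces of a complex and needs only one-sided expansion. It covers the bases of any matroid, as well as sparse Grassmannian posets.

In this note we prove their theorem by an elementary second moment computation, which also gives smaller constants.

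\subsection{Setup and statements of results}\label{subsec:setup}

\paragraph{The agreement test.}
Fix integers $0<n<N$ and put $\rho=n/N$. Let $\mu$ be a distribution on a family of $N$-element subsets $K$ of a finite set, called top faces, and let $D(\cdot\mid K)$ be a distribution on the $n$-element subsets of $K$. Draw $K\sim\mu$, then $H\sim D(\cdot\mid K)$, and then a fresh top face $K'$ from the conditional law of $K$ given $H$. Thus $K$ and $K'$ are independent and identically distributed given $H$.

Each top face has an assignment $F_K:K\to\Sigma$ to a finite alphabet. The test rejects with probability
\[
 \tau=\Prob[F_K|_H\ne F_{K'}|_H].
\]
Write $\mu_x=\mu(\cdot\mid x\in K)$. A \emph{majority function} $g$ assigns to each element $x$ a most likely value of $F_K(x)$ under $\mu_x$; ties may be broken in any way.

\paragraph{Sampling and spectral gap.}
The assumptions are those of~\cite{KP26}. Faces and elements of zero mass are ignored throughout.
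\begin{enumerate}
\item[(A1)] $\Prob[x\in H\mid K]=\rho$ whenever $x\in K$.
\item[(A2)] $\Var(|E\cap H|\mid K)\le\rho(1-\rho)|E|$ whenever $E\subseteq K$.
\item[(A3)] For every $x$, the walk $M_x$ has spectral gap at least $\gamma>0$. Here $M_x$ moves from $K\ni x$ to $K'$ as above, with $H$ conditioned to contain $x$.
\end{enumerate}

\begin{thm}[Main theorem; see Theorem~\ref{thm:precise}]\label{thm:main}
Under \textup{(A1)--(A3)}, for any local assignments and any majority function $g$,
\[
 \Prob[F_K\ne g|_K]\le\left(\frac4\gamma+\frac{4(1-\rho)}{\rho\gamma^2}\right)\tau.
\]
\end{thm}

Kaufman and Pham~\cite[Theorems 1 and 7]{KP26} prove this with $8$ and $64$ in place of the two $4$'s.

\subsection{On the second moment proof technique}

Call $x\in K$ an \emph{error} if $F_K(x)\ne g(x)$. Expansion can be applied to the errors at each element separately, but summing over elements counts a face once for each of its errors. Goldenberg and Karthik~\cite{GK19} describe this obstacle. They overcome it by a case analysis on the number of errors, under stronger expansion assumptions. Kaufman and Pham instead apply the spectral gap to the error indicators weighted by $(m_K+a)^{-1/2}$, where $m_K$ is the number of errors in $K$ and $a$ is a parameter. These weights and the resulting estimate~\eqref{eq:spectral} are theirs, and we include the proof.

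The main work in~\cite{KP26} is to relate this estimate to $\tau$. There a random exposure process on $H$ defines a second weighted vector, which depends only on $F_K|_H$. One bounds the non-polarity of that vector, bounds its distance from the first vector, and combines the two bounds in $\ell^2$.

Our proof has no second vector and no approximation step. It uses one nonnegative random variable $Q$, the square of a linear function of the number of errors in $H$. Assumption (A2) bounds $\Ex Q$ from above, and the inequality of arithmetic and geometric means (AM--GM) bounds it from below. Majorizing a positive part by a tangent parabola, as $Q$ does, is a classical device for moment bounds such as Scarf's~\cite{Sca58}. What is new here is its use to separate the two faces of an accepted pair.

\paragraph{Organization.}
Section~\ref{sec:prelim} records a standard consequence of the spectral gap. Section~\ref{sec:proof} proves the main theorem, using no outside results. Section~\ref{sec:applications} gives the resulting constants in two applications from~\cite{KP26}.

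\paragraph{AI Statement.}
This note, including its proof, was produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

We write $d(\cdot,\cdot)$ for the unnormalized Hamming distance. Unless a measure is indicated, expectations refer to the triple $(K,H,K')$.

By (A1), the law of $K$ given $x\in H$ is $\mu_x$. So, given $x\in H$, the pair $(K,K')$ is one stationary step of the reversible walk $M_x$. Assumption (A3) therefore says that every real function $f$ on the top faces containing $x$ satisfies
\begin{equation}\label{eq:gap}
 \Ex[f(K)f(K')\mid x\in H]\le\Ex_{\mu_x}f^2-\gamma\Var_{\mu_x}(f).
\end{equation}

\begin{claim}\label{claim:minority}
If the support of $f$ has $\mu_x$-measure at most $1/2$, then
\[
 \Ex[\one_{x\in H}\,f(K)f(K')]\le\Bigl(1-\frac\gamma2\Bigr)\Ex[\one_{x\in H}\,f(K)^2].
\]
\end{claim}
\begin{proof}
Cauchy--Schwarz gives $(\Ex_{\mu_x}f)^2\le\frac12\Ex_{\mu_x}f^2$, so $\Var_{\mu_x}(f)\ge\frac12\Ex_{\mu_x}f^2$. Insert this in~\eqref{eq:gap} and multiply by $\Prob[x\in H]$.
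\end{proof}

\section{Agreement from a second moment}\label{sec:proof}

We prove Theorem~\ref{thm:main} in the following more precise form.

\begin{thm}\label{thm:precise}
Assume \textup{(A1)--(A3)}, let $g$ be a majority function, and put
\[
 \lambda_K=\frac{\rho\gamma}{1-\rho}\,d(F_K,g|_K),
 \qquad
 V=\Ex\frac{\lambda_K}{1+\lambda_K}.
\]
Then $V\le4\tau/\gamma$. Consequently, for every $t>0$,
\begin{equation}\label{eq:tail}
 \Prob[d(F_K,g|_K)\ge t]\le\left(\frac4\gamma+\frac{4(1-\rho)}{\rho\gamma^2t}\right)\tau.
\end{equation}
The case $t=1$ is Theorem~\ref{thm:main}.
\end{thm}

Here is where the square comes from. Let $Z$ count the errors in $H$, scaled to have conditional mean $\lambda_K$, and let $u=1+\lambda_K$. The spectral gap controls $Z/\sqrt{uu'}$ on accepted pairs, where $u'$ is the value of $u$ at $K'$. This quantity involves both faces, whereas (A2) concerns one face and a quadratic function of $Z$. We therefore take the parabola in $Z$ that lies above $\max(0,1-Z/u)$ and touches both pieces. One point of contact is the mean of $Z$, so only the variance is lost. The parabola is also convex in $\log u$, which lets us pass from $u$ and $u'$ to $\sqrt{uu'}$.

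\begin{proof}
Define
\[
 Z=\frac\gamma{1-\rho}\,d(F_K|_H,g|_H),\qquad
 u=1+\lambda_K,\qquad
 Q=\frac{(u+1-Z)^2}{4u},
\]
and define $Z',u',Q'$ in the same way from $K'$. Let $A$ be the event that the test accepts; on $A$ we have $Z=Z'$. Applying (A1) and (A2) to the set of errors in $K$ gives
\begin{equation}\label{eq:moments}
 \Ex[Z\mid K]=\lambda_K,\qquad \Var(Z\mid K)\le\gamma\lambda_K.
\end{equation}
In particular $\Ex[Z/u]=V$.

\smallskip\noindent\emph{The spectral estimate.}
A label $s\ne g(x)$ has probability at most $1/2$ under $\mu_x$. Apply Claim~\ref{claim:minority} to $f(K)=\one_{F_K(x)=s}/\sqrt{1+\lambda_K}$ and sum over all such pairs $(x,s)$:
\[
 \Ex\frac{|\{x\in H:F_K(x)=F_{K'}(x)\ne g(x)\}|}{\sqrt{uu'}}
 \le\Bigl(1-\frac\gamma2\Bigr)\Ex\frac{d(F_K|_H,g|_H)}u.
\]
On $A$ the two numerators coincide. Keeping only $A$ on the left and multiplying by $\gamma/(1-\rho)$, we get
\begin{equation}\label{eq:spectral}
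 \Ex\Bigl[\one_A\frac Z{\sqrt{uu'}}\Bigr]\le\Bigl(1-\frac\gamma2\Bigr)V.
\end{equation}

\smallskip\noindent\emph{Upper bound on $\Ex Q$.}
By~\eqref{eq:moments}, given $K$, the variable $u+1-Z$ has mean $2$ and variance at most $\gamma\lambda_K$. Hence
\begin{equation}\label{eq:upper}
 \Ex Q\le\Ex\frac{4+\gamma\lambda_K}{4(1+\lambda_K)}=1-\Bigl(1-\frac\gamma4\Bigr)V.
\end{equation}

\smallskip\noindent\emph{Lower bound on $\Ex Q$.}
Expand $4Q=u+2(1-Z)+(1-Z)^2/u$ and put $r=\sqrt{uu'}$. By AM--GM, $u+u'\ge2r$ and $1/u+1/u'\ge2/r$. So on $A$, where $Z=Z'$,
\[
 \frac{Q+Q'}2\ge\frac{(r+1-Z)^2}{4r}\ge1-\frac Zr,
\]
the last step being $(y+1)^2\ge4y$ with $y=r-Z$. Outside $A$ we use $Q+Q'\ge0$. Since $Q$ and $Q'$ have the same law, \eqref{eq:spectral} yields
\begin{equation}\label{eq:lower}
 \Ex Q\ge\Ex\Bigl[\one_A\Bigl(1-\frac Zr\Bigr)\Bigr]\ge1-\tau-\Bigl(1-\frac\gamma2\Bigr)V.
\end{equation}

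Comparing~\eqref{eq:upper} with~\eqref{eq:lower} gives $\gamma V/4\le\tau$. Finally, $d(F_K,g|_K)\ge t$ implies $\lambda_K/(1+\lambda_K)\ge\bigl(1+\frac{1-\rho}{\rho\gamma t}\bigr)^{-1}$, so~\eqref{eq:tail} follows from Markov's inequality.
\end{proof}

Taking $t=\delta N$ in~\eqref{eq:tail} gives approximate agreement with soundness $4/\gamma+4(1-\rho)/(\gamma^2\delta n)$. We also recover~\cite[Corollary 8]{KP26}, again with smaller constants.

\begin{cor}[Errors on the tested face]
Under \textup{(A1)--(A3)}, every majority function $g$ satisfies
\[
 \Prob[F_K|_H\ne g|_H]\le\left(\frac4\gamma+\frac{4(1-\rho)}{\gamma^2}\right)\tau.
\]
\end{cor}
\begin{proof}
Let $b=(1-\rho)/\gamma$. Given $K$, the expected number of errors in $H$ is $b\lambda_K$. So $H$ contains an error with probability at most $\min(1,b\lambda_K)\le(1+b)\lambda_K/(1+\lambda_K)$. Average over $K$ and use $V\le4\tau/\gamma$.
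\end{proof}

\section{Applications}\label{sec:applications}

Both applications are due to Kaufman and Pham, and only the constants change. In both, the law of $H$ given $K$ is invariant under a $2$-transitive group of permutations of $K$. This gives (A1). It also shows that two distinct elements of $K$ both lie in $H$ with probability $n(n-1)/(N(N-1))\le\rho^2$. The inclusion indicators thus have nonpositive covariances, which gives (A2).

\subsection{Bases of matroids}

We use the following known bound~\cite{ALOV19,AL20}. For the uniform distribution on the bases of a matroid of rank $\ell$, and for $0\le j<\ell$, the down-up walk through a uniform $j$-element subset has spectral gap at least $(\ell-j)/\ell$.

\begin{cor}
Let $K$ be a uniform basis of a matroid of rank $k$, and let $H$ be a uniform $h$-element subset of $K$, where $1\le h<k$. Then every majority function $g$ satisfies
\[
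 \Prob[F_K\ne g|_K]\le\left(\frac{4(k-1)}{k-h}+\frac{4(k-1)^2}{h(k-h)}\right)\tau.
\]
\end{cor}
\begin{proof}
The walk $M_x$ is the walk above for the contraction by $x$, with $\ell=k-1$ and $j=h-1$. Apply Theorem~\ref{thm:main} with $\gamma=(k-h)/(k-1)$ and $\rho=h/k$.
\end{proof}

For $h=k-1$ the soundness is $8(k-1)$, compared with $72(k-1)$ in~\cite{KP26}.

\subsection{Grassmannian posets}

\begin{cor}
Let the top faces be $k$-dimensional linear or affine spaces over $\mathbb F_q$, viewed as sets of projective or affine points respectively. Let $H$ be a uniform $h$-dimensional subspace of $K$, where $1\le h<k$. If \textup{(A3)} holds, then every majority function $g$ satisfies
\[
 \Prob[F_K\ne g|_K]\le\left(\frac4\gamma+\frac{8q^{k-h}}{\gamma^2}\right)\tau.
\]
\end{cor}
\begin{proof}
Here $\rho$ equals $(q^h-1)/(q^k-1)$ or $q^{h-k}$, and both are at least $q^{h-k}/2$. Apply Theorem~\ref{thm:main}.
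\end{proof}

\end{document}
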